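\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{\Large A short proof of stability of structured population models\\
in the measure-transmission metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Jamr\'oz 2014] a nonlinear transport model of cell differentiation, with discrete and continuous states and no growth term, was shown to be stable with respect to initial data in the measure-transmission metric. The proof compares branching characteristics over short times and then iterates over time steps adapted to the two solutions. We give a short proof which starts from the definition of solutions and treats all times at once. The two solutions are compared at equal travelled distance instead of equal time. They then obey Duhamel formulas with the same contraction semigroup, and a single Gronwall argument suffices. The constants are explicit and depend neither on the number nor on the position of the discrete states.
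\end{abstract}

\section{Introduction}
\label{Sec_intro}

A differentiating cell alternates between periods of rest, for instance as a stem cell, and periods of gradual maturation. Gwiazda, Jamr\'oz and Marciniak-Czochra \cite{GJM} described both regimes by one transport equation for a measure $\mu(t)$ on the axis of maturity. Cells rest at the \emph{discrete states} $x_0<x_1<\dots<x_N$ and move through the set $\Omega:=(x_0,x_1)\cup\dots\cup(x_{N-1},x_N)$ of \emph{continuous states}. When the growth term $p$ of \cite{GJM} vanishes, the model is
\begin{eqnarray}
\partial_t\mu(t)+\partial_x\big(g_1(v(t))\one_\Omega(x)\mu(t)\big)&=&0, \label{eq_transport}\\
g_1(v(t))\frac{D\mu(t)}{D\mathcal{L}^1}(x_i^+)&=&c_i(v(t))\,\mu(t)(\{x_i\}),\qquad i=0,\dots,N. \label{eq_transmission}
\end{eqnarray}
Here $D\mu/D\mathcal{L}^1$ is the Lebesgue density. The amount of mature cells, $v(t):=\mu(t)(\{x_N\})$, regulates the speed $g_1$ of maturation and the rates $c_i$ of departure from the discrete states.

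Existence and uniqueness go back to \cite{GJM}. Jamr\'oz \cite{J} noticed that the dependence on initial data is discontinuous in the flat metric. He introduced the measure-transmission metric $\rho_{MT}$ and proved a stability estimate in it \cite[Theorem 15]{J}. The obstacle to such an estimate is that $v$ is not a continuous function of $\mu$, even in the new metric.

\begin{example}[Discontinuity of the feedback, cf.\ {\cite[Section 4.3]{J}}]
\label{Ex_feedback}
For small $\varepsilon>0$ the data $\mu_1(0)=\delta_{x_N}$ and $\mu_2(0)=\delta_{x_N-\varepsilon}$ are at $\rho_{MT}$-distance $\varepsilon$. Nevertheless $v_1(t)-v_2(t)=1$ for $t<\varepsilon/g_1(0)$. Only the time integral of $|v_1-v_2|$ is small.
\end{example}

In \cite{J} the integral $\int|v_1-v_2|dt$ is bounded by the initial distance plus a multiple of itself, because the two populations move at different speeds. The second term can be absorbed only as long as little mass arrives at $x_N$. The estimate is therefore local in time, and a separate argument counts the time steps needed to prolong it. The different speeds also make it necessary to compare two families of branching characteristics, which leads to eleven terms for each discrete state. We know of no other proof of the theorem.

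Our aim is to avoid both complications. Since the speed is the same throughout $\Omega$, each solution can be parametrized by its own travelled distance $s=\int_0^tg_1(v)d\tau$. We compare the two solutions \emph{at equal values of $s$}. They are then transported by the same flow and differ only in their data and departure rates. The discrepancy between the two clocks is estimated once, at the very end, and does not feed back into the argument.

The ingredients have the following sources. The change of time is classical for structured populations, see Smith \cite{Smith}. In \cite{GJM,J} it serves to construct and to represent a single solution. Duhamel formulas for a flow stopped at the end of an interval, together with the regularizing effect of integration along its orbits, were used by Evers, Hille and Muntean \cite{EHM} to prove stability for a linear equation with absorption at the boundary. Their nonlinear sequel \cite{EHM2} requires a Lipschitz absorption rate, so it does not cover rates concentrated at points. The test function in Proposition \ref{Prop_shift}~iii) is the one built at $x_N$ in \cite[Section 4.2]{J}, used here at all discrete states simultaneously. That estimate plays the part of the Miyadera--Voigt condition in the perturbation theory of semigroups \cite[Section III.3]{EN}. What we add is the comparison at equal $s$ and the observation that the masses of all discrete states, taken together, then satisfy a closed inequality. No result of the cited works is used in the proof.

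Section \ref{Sec_metric} recalls the metric and estimates the stopped flow in it. Section \ref{Sec_framework} contains the definition of solutions and the stability theorem, which is proved in Section \ref{Sec_proof}. A routine approximation of test functions is left to the Appendix.

\section{Measure-transmission metric and the stopped flow}
\label{Sec_metric}

Put $x_{-1}:=-\infty$ and $x_{N+1}:=+\infty$, and divide $\R$ into the intervals $I_i:=(x_{i-1},x_i]\cap\R$, $i=0,\dots,N+1$. In this section $\sigma$ is a finite signed Borel measure on $\R$, and $TV(\sigma):=|\sigma|(\R)$.

\begin{definition}[Measure-transmission metric, see \cite{J}]
Let $B_{MT}$ be the set of functions $\psi:\R\to[-1,1]$ which are $1$-Lipschitz on each $I_i$. Then
\begin{equation*}
\|\sigma\|_{MT}:=\sup_{\psi\in B_{MT}}\int_\R\psi\,d\sigma,\qquad \rho_{MT}(\mu_1,\mu_2):=\|\mu_1-\mu_2\|_{MT}.
\end{equation*}
\end{definition}

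To keep track of the discrete states we use the seminorm
\begin{equation*}
A(\sigma):=\sum_{i=0}^N|\sigma(\{x_i\})|.
\end{equation*}
Both $\|\sigma\|_{MT}$ and $A(\sigma)$ are at most $TV(\sigma)$.

\begin{definition}[Stopped flow]
For $s\ge0$ and $y\in I_i$ let $\Phi_s(y):=\min(y+s,x_i)$. The image of $\sigma$ under $\Phi_s$ is denoted by $P_s\sigma$.
\end{definition}

By Example \ref{Ex_feedback}, the norm $\|\cdot\|_{MT}$ does not control $A$. It does so after integration along the flow.

\begin{proposition}
\label{Prop_shift}
For every $s\ge0$,
\begin{enumerate}[i)]
\item $\|P_s\sigma\|_{MT}\le\|\sigma\|_{MT}$,
\item $\|P_s\sigma-\sigma\|_{MT}\le s\,TV(\sigma)$,
\item $\int_0^sA(P_r\sigma)\,dr\le\max(1,s)\,\|\sigma\|_{MT}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Phi_s$ sends each $I_i$ into itself, is $1$-Lipschitz there, and moves points by at most $s$. So $\psi\in B_{MT}$ implies $\psi\circ\Phi_s\in B_{MT}$ and $|\psi\circ\Phi_s-\psi|\le s$. This gives i) and ii).

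For iii), let $e_i(r)\in\{-1,0,1\}$ be the sign of $P_r\sigma(\{x_i\})=\sigma(\{y\in I_i: x_i-y\le r\})$, a Borel function of $r$. Define $\chi:=0$ on $I_{N+1}$ and
\begin{equation*}
\chi(y):=\int_0^se_i(r)\one_{\{r\ge x_i-y\}}\,dr\qquad\mbox{for } y\in I_i,\quad i=0,\dots,N.
\end{equation*}
By Fubini's theorem the left-hand side of iii) equals $\int\chi\,d\sigma$. Since $|\chi|\le s$ and $\chi$ is $1$-Lipschitz on each $I_i$, we have $\chi/\max(1,s)\in B_{MT}$.
\end{proof}

\section{Framework of cell differentiation and the stability theorem}
\label{Sec_framework}

The hypotheses and the notion of solution are those of \cite[Section 3]{J} with $p=0$. We write $\mathcal{M}$ for the finite nonnegative Radon measures on $\R$.

\begin{assumptions}
\label{Assumptions}
The functions $g_1,c_0,\dots,c_N$ are bounded and Lipschitz on $\R$, with $g_1>0$, $c_i\ge0$ and $c_N=0$.
\end{assumptions}

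\begin{definition}[$\rho_{MT}$-measure-transmission solution, see \cite{GJM,J}]
\label{Def_solution}
Let $\mu\in C([0,\infty),(\mathcal{M},\rho_{MT}))$, with $\mu(0)$ supported in $[x_0,x_N]$ and with $v$ right-continuous and locally of bounded variation. We call $\mu$ a solution of \eqref{eq_transport}--\eqref{eq_transmission} if the following conditions hold.
\begin{enumerate}[i)]
\item For all $\phi\in C_c^\infty([0,\infty)\times\R)$,
\begin{equation}
\label{eq_weak}
\int_0^\infty\!\!\int_\R\big(\partial_t\phi+g_1(v(t))\one_\Omega\,\partial_x\phi\big)\,d\mu(t)\,dt+\int_\R\phi(0,\cdot)\,d\mu(0)=0.
\end{equation}
\item Given $t^*>0$, there is $\varepsilon>0$ such that all $\mu(t)$ with $t>t^*$ are absolutely continuous on each interval $(x_i,x_i+\varepsilon)$. Moreover, \eqref{eq_transmission} holds for almost every $t>0$, the value at $x_i^+$ being the limit from the right.
\item $\mu(t)(\{x_i\})\to\mu(0)(\{x_i\})$ as $t\to0$, for each $i$.
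\end{enumerate}
\end{definition}

For two solutions $\mu_1,\mu_2$, with $v_j(t):=\mu_j(t)(\{x_N\})$, we use the quantities
\begin{itemize}
\item $\sup(c):=\max_i\sup_{\R}c_i$ and $\Lip(c):=\max_i\Lip(c_i)$,
\item $\sup(g_1):=\sup_\R g_1$ and the Lipschitz constant $\Lip(g_1)$,
\item $\min(g_1):=\min_{j=1,2}\inf_{t\ge0}g_1(v_j(t))$, which is positive (see Section \ref{Sec_Duhamel}).
\end{itemize}

\begin{theorem}[Stability in case $p=0$, {\cite[Theorem 15]{J}}]
\label{Thm_stability}
Under Assumptions \ref{Assumptions}, any two solutions $\mu_1,\mu_2$ of \eqref{eq_transport}--\eqref{eq_transmission} satisfy
\begin{equation}
\label{eq_stability}
\rho_{MT}(\mu_1(t),\mu_2(t))\le e^{\alpha\lceil t/\beta\rceil}\rho_{MT}(\mu_1(0),\mu_2(0))\qquad\mbox{for all } t\ge0,
\end{equation}
where $\alpha,\beta$ depend only on $\sup(c)$, $\sup(g_1)$, $\min(g_1)$, $\Lip(g_1)$, $\Lip(c)$, $TV(\mu_1(0))$ and $TV(\mu_2(0))$.
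\end{theorem}

We shall obtain $\alpha=2K+1+\ln(1+C)$ and $\beta=1/\sup(g_1)$, where $M:=TV(\mu_2(0))$ and
\begin{gather*}
L:=\frac{\Lip(g_1)}{\min(g_1)^2},\qquad
K:=\frac{\sup(c)}{\min(g_1)}+M\left(\frac{\Lip(c)}{\min(g_1)}+\sup(c)L\right),\\
C:=2K+\big(\sup(g_1)+2\sup(c)\big)ML.
\end{gather*}

\section{Proof of the stability theorem}
\label{Sec_proof}

The proof has three steps.
\begin{enumerate}
\item We parametrize a solution by travelled distance and write it as a perturbation of the stopped flow.
\item We bound the integral of $A$ along the difference of two such reparametrized solutions.
\item We return to the original time.
\end{enumerate}

\subsection{Duhamel formula}
\label{Sec_Duhamel}

Let $\mu$ be a solution. If $\varphi\in C_c^\infty(\R)$ is constant on $[x_0,x_N]$, then \eqref{eq_weak} with $\phi=\theta(t)\varphi(x)$ shows that the continuous function $t\mapsto\int\varphi\,d\mu(t)$ is constant. Hence every $\mu(t)$ is supported in $[x_0,x_N]$ and has mass $TV(\mu(0))$. The functions $t\mapsto\mu(t)(\{x_i\})$ are thus bounded, and they are Borel as pointwise limits of continuous functions. As $g_1$ is continuous and positive, $g_1(v(t))$ lies between two positive constants. Therefore
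\begin{equation*}
G(t):=\int_0^tg_1(v(\tau))\,d\tau
\end{equation*}
is a bi-Lipschitz bijection of $[0,\infty)$. We set
\begin{equation*}
\nu(s):=\mu(G^{-1}(s)),\qquad w(s):=\nu(s)(\{x_N\}),\qquad f_i(s):=\frac{c_i(w(s))}{g_1(w(s))}\,\nu(s)(\{x_i\}).
\end{equation*}
The next formula says that $\nu$ follows the stopped flow, except that mass $f_i(r)dr$ is taken from $x_i$ at the moment $r$ and released just to the right of it. The integrals of measures are understood setwise.

\begin{proposition}[Duhamel formula]
\label{Prop_Duhamel}
For $0\le s_0\le s$,
\begin{equation}
\label{eq_Duhamel}
\nu(s)=P_{s-s_0}\nu(s_0)+\sum_{i=0}^{N-1}\int_{s_0}^sf_i(r)\big(\delta_{\min(x_i+s-r,\,x_{i+1})}-\delta_{x_i}\big)\,dr.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to compare the two sides on half-lines $(x,\infty)$. Both give the total mass if $x<x_0$, and zero if $x\ge x_N$. So we fix $i\in\{0,\dots,N-1\}$ and compute $U(s,x):=\nu(s)((x,\infty))$ for $x\in[x_i,x_{i+1})$.

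\medskip
\noindent{\bf Step 1} (transport). We claim that
\begin{equation}
\label{eq_lines}
U(s+h,y+h)=U(s,y)\qquad\mbox{if } s\ge0 \mbox{ and } x_i\le y\le y+h<x_{i+1}.
\end{equation}
Take $0<\eta<x_{i+1}-y-h$ and a smooth nondecreasing $\varphi$ equal to $0$ on $(-\infty,y]$ and to $1$ on $[y+\eta,\infty)$. While $s\le G(t)\le s+h$, the $x$-derivative of $\varphi(x+s-G(t))$ vanishes outside $(x_i,x_{i+1})$. This function is therefore annihilated by $\partial_t+g_1(v)\one_\Omega\partial_x$, and by \eqref{eq_weak} its integral against $\mu(t)$ is constant (Lemma \ref{Lem_test}). Thus $\int\varphi(\cdot-h)\,d\nu(s+h)=\int\varphi\,d\nu(s)$, and $\eta\to0$ gives \eqref{eq_lines}.

\medskip
\noindent{\bf Step 2} (transmission). The function $Q(s):=U(s,x_i)$ is continuous on $[0,\infty)$, because $\one_{(x_i,\infty)}\in B_{MT}$. By \eqref{eq_lines},
\begin{equation*}
Q(s)-Q(s-h)=\nu(s)((x_i,x_i+h])\qquad\mbox{for } 0\le h<\min(s,x_{i+1}-x_i).
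\end{equation*}
Given $s^*>0$, Definition \ref{Def_solution}~ii) provides $\varepsilon>0$ such that, for all $s>s^*$, the right-hand side is absolutely continuous in $h\in[0,\varepsilon]$. Hence $Q$ is locally absolutely continuous on $(0,\infty)$. Divide by $h$ and let $h\to0$. Since $G$ preserves null sets, \eqref{eq_transmission} yields $Q'=f_i$ almost everywhere. Consequently $Q(b)-Q(a)=\int_a^bf_i\,dr$ for $0<a\le b$, and by continuity also for $a=0$.

\medskip
\noindent{\bf Step 3} (comparison). Follow the line of slope one backwards from $(s,x)$ until it reaches either the moment $s_0$ or the point $x_i$. The latter happens at the moment $s-(x-x_i)$. In both cases Steps 1 and 2 give
\begin{equation*}
U(s,x)=U\big(s_0,\max(x-s+s_0,x_i)\big)+\int_{s_0}^sf_i(r)\one_{\{x_i+s-r>x\}}\,dr.
\end{equation*}
The first term is $P_{s-s_0}\nu(s_0)((x,\infty))$, since $\Phi_{s-s_0}(y)>x$ exactly when $y>\max(x-s+s_0,x_i)$. The second is the value on $(x,\infty)$ of the $i$-th summand in \eqref{eq_Duhamel}. Every other summand vanishes on $(x,\infty)$, as this half-line contains both of its Dirac masses or neither.
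\end{proof}

\begin{corollary}
For all $t,t'\ge0$,
\begin{equation}
\label{eq_time}
\rho_{MT}(\mu(t),\mu(t'))\le\big(\sup(g_1)+2\sup(c)\big)\,TV(\mu(0))\,|t-t'|.
\end{equation}
\end{corollary}

\begin{proof}
Let $t'\le t$ and take $s_0=G(t')$, $s=G(t)$ in \eqref{eq_Duhamel}. By Proposition \ref{Prop_shift}~ii), the first term is within distance $\sup(g_1)(t-t')TV(\mu(0))$ of $\mu(t')$. The sum has total variation at most
\begin{equation*}
2\sum_i\int_{s_0}^sf_i(r)\,dr=2\int_{t'}^t\sum_ic_i(v(\tau))\,\mu(\tau)(\{x_i\})\,d\tau\le2\sup(c)(t-t')\,TV(\mu(0)).\qedhere
\end{equation*}
\end{proof}

\subsection{Nonlinear estimate}

Let $G_j,\nu_j,w_j,f_i^j$ be the objects attached to $\mu_j$, $j=1,2$, and put
\begin{equation*}
\sigma(s):=\nu_1(s)-\nu_2(s),\qquad E(s):=\int_0^sA(\sigma(r))\,dr,\qquad \rho_0:=\|\sigma(0)\|_{MT}=\rho_{MT}(\mu_1(0),\mu_2(0)).
\end{equation*}
We have $|w_1-w_2|\le A(\sigma)$. Also $g_1(w_j)\ge\min(g_1)$, because $w_j$ takes the same values as $v_j$. Hence
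\begin{equation}
\label{eq_coefficients}
\left|\frac1{g_1(w_1)}-\frac1{g_1(w_2)}\right|\le L\,A(\sigma),\qquad
\left|\frac{c_i(w_1)}{g_1(w_1)}-\frac{c_i(w_2)}{g_1(w_2)}\right|\le\left(\frac{\Lip(c)}{\min(g_1)}+\sup(c)L\right)A(\sigma).
\end{equation}
From the identity
\begin{equation*}
f_i^1-f_i^2=\frac{c_i(w_1)}{g_1(w_1)}\,\sigma(\{x_i\})+\left(\frac{c_i(w_1)}{g_1(w_1)}-\frac{c_i(w_2)}{g_1(w_2)}\right)\nu_2(\{x_i\})
\end{equation*}
and $\sum_i\nu_2(\{x_i\})\le M$ we get $\sum_i|f_i^1-f_i^2|\le KA(\sigma)$. Now subtract the formulas \eqref{eq_Duhamel} for $\nu_1$ and $\nu_2$, with $s_0=0$. They contain the same flow and the same Dirac masses, so
\begin{equation}
\label{eq_key}
TV\big(\sigma(s)-P_s\sigma(0)\big)\le2KE(s).
\end{equation}
Since $A\le TV$, the Lipschitz function $E$ satisfies $E'(s)-2KE(s)\le A(P_s\sigma(0))$ almost everywhere. Multiply by $e^{-2Ks}\le1$, integrate, and apply Proposition \ref{Prop_shift}~iii). The result is
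\begin{equation}
\label{eq_nonlinear}
E(s)\le e^{2Ks}\max(1,s)\,\rho_0\le e^{(2K+1)s}\rho_0\qquad\mbox{for all } s\ge0.
\end{equation}

\subsection{Stability estimate for all times}

Fix $t>0$, the case $t=0$ being trivial. Let $s:=G_1(t)$ and $t':=G_2^{-1}(s)$, so that $\mu_1(t)-\mu_2(t')=\sigma(s)$. By \eqref{eq_key} and Proposition \ref{Prop_shift}~i),
\begin{equation*}
\rho_{MT}(\mu_1(t),\mu_2(t'))\le\rho_0+2KE(s).
\end{equation*}
Since $G_j^{-1}(s)=\int_0^sdr/g_1(w_j(r))$, the first inequality in \eqref{eq_coefficients} gives $|t-t'|\le LE(s)$. Hence, by \eqref{eq_time},
\begin{equation*}
\rho_{MT}(\mu_2(t'),\mu_2(t))\le\big(\sup(g_1)+2\sup(c)\big)MLE(s).
\end{equation*}
Add these two estimates and use \eqref{eq_nonlinear} together with $s\le\sup(g_1)t=t/\beta$:
\begin{equation}
\label{eq_final}
\rho_{MT}(\mu_1(t),\mu_2(t))\le\rho_0+CE(s)\le\big(1+Ce^{(2K+1)t/\beta}\big)\rho_0.
\end{equation}
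With $n:=\lceil t/\beta\rceil\ge1$, the bracket is at most $(1+C)^ne^{(2K+1)n}=e^{\alpha n}$. This is \eqref{eq_stability}, and Theorem \ref{Thm_stability} follows. \qed

\begin{remark}
\rm
The constants computed in \cite[Section 4.4]{J} involve the distances $x_i-x_{i-1}$, since a time step there must be too short for a cell to travel from one discrete state to the next. Formula \eqref{eq_Duhamel} has no such restriction. Accordingly, our $\alpha$ and $\beta$ involve neither $N$ nor the points $x_i$.
\end{remark}

\begin{remark}
\rm
The factor in \eqref{eq_final} does not tend to $1$ as $t\to0^+$ unless $C=0$. The examples in \cite[Section 4.3]{J} show that this cannot be avoided in general. Like \cite[Theorem 15]{J}, our result concerns only $p=0$.
\end{remark}

\section*{Appendix. Auxiliary lemma.}

The test function in Step 1 of the proof of Proposition \ref{Prop_Duhamel} is only Lipschitz in time. Its use is justified by the following lemma, applied with $\zeta=\varphi(\cdot+s)$.

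\begin{lemma}
\label{Lem_test}
Let $\mu$ be a solution and let $\zeta\in C^\infty(\R)$ satisfy $\zeta'(x-G(t))=0$ for all $x\notin\Omega$ and $t\in[t_0,t_1]\subset[0,\infty)$. Then $F(t):=\int_\R\zeta(x-G(t))\,d\mu(t)(x)$ is constant on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
The measures $\mu(t)$ have constant mass, are supported in $[x_0,x_N]$ and depend $\rho_{MT}$-continuously on $t$. Hence $F$ is continuous. Choose smooth, uniformly bounded functions $\gamma_n$ converging to $g_1(v)$ almost everywhere. Then $\Gamma_n(t):=\int_0^t\gamma_n\,d\tau$ converges to $G(t)$ locally uniformly. For $\theta\in C_c^\infty((t_0,t_1))$ insert $\theta(t)\zeta(x-\Gamma_n(t))$, cut off outside a neighbourhood of $[x_0,x_N]$, into \eqref{eq_weak}:
\begin{equation*}
\int\theta'(t)\int_\R\zeta(x-\Gamma_n(t))\,d\mu(t)\,dt=\int\theta(t)\int_\R\big(\gamma_n(t)-g_1(v(t))\one_\Omega(x)\big)\zeta'(x-\Gamma_n(t))\,d\mu(t)\,dt.
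\end{equation*}
For almost every $t\in(t_0,t_1)$ and all $x$, the inner integrand on the right tends to $g_1(v(t))(1-\one_\Omega(x))\zeta'(x-G(t))=0$. Dominated convergence gives $\int\theta'F\,dt=0$ for every $\theta$, so $F$ is constant.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EN} K.-J.~Engel, R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{EHM} J.~H.~M.~Evers, S.~C.~Hille, A.~Muntean, \emph{Mild solutions to a measure-valued mass evolution problem with flux boundary conditions}, J. Differential Equations 259 (2015), 1068--1097.

\bibitem{EHM2} J.~H.~M.~Evers, S.~C.~Hille, A.~Muntean, \emph{Measure-valued mass evolution problems with flux boundary conditions and solution-dependent velocities}, arXiv:1507.05730.

\bibitem{GJM} P.~Gwiazda, G.~Jamr\'oz, A.~Marciniak-Czochra, \emph{Models of discrete and continuous cell differentiation in the framework of transport equation}, SIAM J. Math. Anal. 44 (2012), 1103--1133.

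\bibitem{J} G.~Jamr\'oz, \emph{Measure-transmission metric and stability of structured population models}, arXiv:1404.4313.

\bibitem{Smith} H.~L.~Smith, \emph{Reduction of structured population models to threshold-type delay equations and functional differential equations: a case study}, Math. Biosci. 113 (1993), 1--23.

\end{thebibliography}

\end{document}
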